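\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\da}{\downarrow}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the local approximation\\ of mean densities of random closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean density of a lower dimensional random closed set can be recovered, at almost every point, from the probability that the set hits a small ball. Villa (\textit{Bernoulli} \textbf{20} (2014) 1--27) proved this for non-stationary germ-grain models, using a weighted Minkowski content theorem and a second moment estimate. We give a short proof which needs neither. The hitting probability is compared with a kernel average of the expected Hausdorff measure, to which Lebesgue's differentiation theorem applies. The continuity assumption on the intensity and all the assumptions on the second factorial moment measure turn out to be superfluous. The same proof covers the whole class of random sets for which Ambrosio, Capasso and Villa (\textit{Bernoulli} \textbf{15} (2009) 1222--1242) raised the question.

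\medskip\noindent
\textit{Keywords:} germ-grain model; mean density; random closed set; rectifiable set; stochastic geometry
\end{abstract}

\section{Introduction}

Let $0<n<d$ be integers, and let $\Theta$ be a \emph{random closed set} in $\R^d$, that is, a random element of the space of closed subsets of $\R^d$ with the hit-or-miss topology \cite{Matheron}. Suppose that $\Theta$ is countably $\h^n$-rectifiable, where $\h^n$ is the $n$-dimensional Hausdorff measure, and consider the measures
\[
\mu_\Theta(B):=\h^n(\Theta\cap B),\qquad \E[\mu_\Theta](B):=\E[\h^n(\Theta\cap B)]
\]
on the Borel sets $B\subset\R^d$ (see \cite{Zahle} for measurability). If $\E[\mu_\Theta]$ has a density $\lambda_\Theta$ with respect to $\h^d$, then $\lambda_\Theta$ is called the \emph{mean density} of $\Theta$.

Write $\Theta_{\oplus r}:=\{x:\dist(x,\Theta)\le r\}$, and let $b_j$ be the volume of the unit ball of $\R^j$. We are concerned with the formula
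\begin{equation}\label{aim}
\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}=\lambda_\Theta(x)\qquad\text{for $\h^d$-a.e. }x\in\R^d,
\end{equation}
which allows one to estimate $\lambda_\Theta(x)$ by counting the samples of $\Theta$ that hit a small ball around $x$. Ambrosio, Capasso and Villa proved an integrated form of \eqref{aim} in \cite{AKV}, Theorem 4, and asked about the pointwise form in \cite{AKV}, Remark 8. Villa established \eqref{aim} for inhomogeneous Boolean models in \cite{V10}, and then for germ-grain models with dependent grains in \cite{V14}, Theorem 7, the main theorem of that paper.

The only proof of the latter theorem known to us is the original one, which counts the enlarged grains covering $x$. The first moment of this number is evaluated by a weighted Minkowski content theorem from \cite{V10}. That theorem rests in turn on the Minkowski content theorem of \cite{AFP}, Theorem 2.104, and on its localization and a uniform bound from \cite{AKV}. A second moment estimate then shows that multiple coverings are negligible. Finally, a lemma on the overlaps of grains gives an explicit formula for $\lambda_\Theta$, which identifies the limit.

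Our aim is to prove \eqref{aim} without any of these steps. Given a smooth cutoff function $\varphi$, we write down a kernel $k$ for which
\begin{equation}\label{idea}
r^n\varphi\biggl(\frac{\dist(x,A)^2}{r^2}\biggr)=\int_A k\biggl(\frac{y-x}{r}\biggr)\h^n(\D y)
\end{equation}
whenever $A$ is an $n$-plane. A rectifiable set is nearly flat at small scales, and a covering argument shows that for $A=\Theta$ the mean error in \eqref{idea} is $\mathrm{o}(r^d)$ at almost every $x$. Now take expectations. The left-hand side becomes a smoothed hitting probability and the right-hand side a local average of $\E[\mu_\Theta]$, so \eqref{aim} follows from Lebesgue's differentiation theorem. No result on Minkowski content is used, and the grains enter only through one application of Campbell's formula.

Several of the ingredients are known. Kernel averages of $\mu_\Theta$ are used to approximate and estimate $\lambda_\Theta$ in \cite{AKV}, Section 3, and in \cite{CCV}, as an alternative to hitting probabilities. Our kernel comes from the classical Abel inversion of the $n$-plane transform of a radial function (see, e.g., \cite{Rubin}). The lower density condition is that of \cite{AFP}, in a random form adapted from \cite{AKV}. Using such a condition to pass from convergence of measures to convergence of sets is a standard device in geometric measure theory. What we add is the use of \eqref{idea} to reduce \eqref{aim} to the differentiation of a measure.

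The paper is organized as follows. Section \ref{sec2} contains the notation and the three textbook results on which the proof relies. In Section \ref{sec3} we state the assumptions and prove the main theorem (Theorem \ref{main}). As corollaries, we obtain \eqref{aim} under the hypotheses of \cite{AKV} and recover the explicit formula for $\lambda_\Theta$.

\section{Preliminaries and notation}\label{sec2}

\subsection{Tangent planes and differentiation of measures}

We write $\D x$ for $\h^d(\D x)$, $B_r(x)$ for the closed ball of centre $x$ and radius $r$, and $B_r:=B_r(0)$. For a Borel set $A$ we put $\mu_A:=\h^n(A\cap\cdot\,)$. The set $A$ is \emph{countably $\h^n$-rectifiable} if $\h^n$-almost all of it is covered by countably many $n$-dimensional Lipschitz graphs.

A \emph{Radon measure} is a Borel measure on $\R^d$ which is finite on bounded sets. For Radon measures, $\alpha_r\to\alpha$ means that $\int f\,\D\alpha_r\to\int f\,\D\alpha$ as $r\da0$ for every continuous $f$ with compact support. In this case $\liminf\alpha_r(U)\ge\alpha(U)$ for $U$ open, and $\limsup\alpha_r(C)\le\alpha(C)$ for $C$ compact. The rescalings of $\alpha$ around a point $z$ are
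\[
\alpha^{z,r}(B):=r^{-n}\alpha(z+rB);
\]
in particular, $\mu_A^{z,r}=\mu_{(A-z)/r}$.

\begin{theorem}[Tangent planes; \cite{AFP}, Theorem 2.83]\label{tangent}
Let $A$ be countably $\h^n$-rectifiable, with $\mu_A$ a Radon measure. For $\h^n$-a.e. $z\in A$ there is an $n$-dimensional linear subspace $T$ such that $\mu_A^{z,r}\to\mu_T$.
\end{theorem}

\begin{theorem}[Lebesgue--Besicovitch; \cite{AFP}, Theorem 2.22 and Corollary 2.23]\label{diff}
Let $\alpha$ and $\beta$ be Radon measures, and let $\theta$ be the density of the absolutely continuous part of $\alpha$ with respect to $\beta$. For $\beta$-a.e. $z$, the total variation of $\alpha-\theta(z)\beta$ on $B_r(z)$ is $\mathrm{o}(\beta(B_r(z)))$ as $r\da0$.
\end{theorem}

\begin{lemma}[Vitali; \cite{Mattila}, Theorem 2.1]\label{vitali}
Any family of closed balls in $\R^d$ with positive and bounded radii has a countable disjoint subfamily such that the concentric balls with five times the radii cover the union of the family.
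\end{lemma}

\subsection{Point processes}

We use the setting of \cite{V14}. Let $\Phi=\{(y_i,s_i)\}$ be a marked point process with distinct points $y_i\in\R^d$ and marks $s_i$ in a complete separable metric space $\K$. Suppose that its intensity measure is $\lambda(y,s)\,\D y\,Q(\D s)$, where $Q$ is a probability measure on $\K$. Campbell's formula then reads
\begin{equation}\label{campbell}
\E\biggl[\sum_i f(y_i,s_i)\biggr]=\int_\K\int_{\R^d}f(y,s)\lambda(y,s)\,\D y\,Q(\D s)
\end{equation}
for measurable $f\ge0$. Likewise, the \emph{second factorial moment measure} $\nu_{[2]}$ is defined by $\E[\sum_{i\ne j}f(y_i,s_i,y_j,s_j)]=\int f\,\D\nu_{[2]}$.

Each mark $s$ determines, in a measurable way, a compact set $Z(s)$ containing the origin. A \emph{germ-grain model} is a random closed set of the form
\begin{equation}\label{germ}
\Theta=\bigcup_i\bigl(y_i+Z(s_i)\bigr).
\end{equation}

\section{Mean densities of lower dimensional random closed sets}\label{sec3}

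\subsection{Assumptions}

For the model \eqref{germ} we make two assumptions.

\begin{itemize}
\item[(A1)] Each $Z(s)$ is countably $\h^n$-rectifiable. There are a constant $\gamma>0$ and a random closed set $\Xi(s)\supseteq Z(s)$ such that $\int_\K\h^n(\Xi(s))Q(\D s)<\infty$ and
\[
\h^n\bigl(\Xi(s)\cap B_r(z)\bigr)\ge\gamma r^n\qquad\forall z\in Z(s),\ \forall r\in(0,1).
\]
\item[(A2$_0$)] For each compact $K\subset\R^d$ there is a function $\xi_K$ such that $\int_\K\h^n(\Xi(s))\xi_K(s)Q(\D s)<\infty$ and
\[
\lambda(y,s)\le\xi_K(s)\qquad\forall s\in\K,\ \forall y\in K_{\oplus\diam Z(s)}.
\]
\end{itemize}

Theorem 7 of \cite{V14} asserts \eqref{aim} under these assumptions together with two more. The first, which with (A2$_0$) makes up assumption (A2) of \cite{V14}, is that the discontinuity set of each $\lambda(\cdot,s)$ is $\h^n$-negligible. The second is that
\begin{equation}\label{nu2}
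\nu_{[2]}(\D(x,s,y,t))=g(x,s,y,t)\,\D x\,\D y\,Q_{[2]}(\D(s,t))
\end{equation}
for a probability measure $Q_{[2]}$ on $\K^2$ and a function $g$ which satisfies similar continuity and domination conditions, called (A3) there. We shall need neither of them.

In fact we only use the following condition, which does not refer to grains.

\begin{itemize}
\item[(H)] The random closed set $\Theta$ is almost surely countably $\h^n$-rectifiable. There are $\gamma>0$ and integrable random variables $Y_1,Y_2,\dots$ such that, for almost every realization, some measure $\eta$ satisfies $\mu_\Theta\le\eta\ll\h^n$, $\eta(B_R)\le Y_R$ for all $R\in\N$, and
\begin{equation}\label{lower}
\eta(B_r(z))\ge\gamma r^n\qquad\forall z\in\Theta,\ \forall r\in(0,1).
\end{equation}
\end{itemize}

For a germ-grain model we build $\eta$ from the sets $\Xi(s)$, much as in \cite{V14}, Proposition 11.

\begin{lemma}\label{lemmaH}
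A germ-grain model which satisfies \textup{(A1)} and \textup{(A2$_0$)} satisfies \textup{(H)}, and $\E[\mu_\Theta]\ll\h^d$.
\end{lemma}

\begin{proof}
Both assumptions remain true if $\Xi(s)$ is replaced by $\Xi(s)\cap Z(s)_{\oplus1}$. Since $0\in Z(s)$, we may therefore suppose that $|u|\le1+\diam Z(s)$ for all $u\in\Xi(s)$.

The countable union $\Theta$ is countably $\h^n$-rectifiable, and by (A1) the measure $\eta:=\sum_i\mu_{y_i+\Xi(s_i)}$ satisfies $\mu_\Theta\le\eta\ll\h^n$ and \eqref{lower}. For a Borel set $B\subset B_R$, \eqref{campbell} and Tonelli's theorem give
\begin{equation}\label{Eeta}
\E[\eta(B)]=\int_B\int_\K\int_{\Xi(s)}\lambda(x-u,s)\,\h^n(\D u)\,Q(\D s)\,\D x .
\end{equation}
By (A2$_0$), this is at most $\h^d(B)$ times the finite constant $\int_\K\h^n(\Xi(s))\xi_{B_{R+1}}(s)Q(\D s)$. Hence $Y_R:=\eta(B_R)$ is integrable, and $\E[\mu_\Theta]\le\E[\eta]\ll\h^d$.
\end{proof}

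\subsection{Main theorem and related results}

Fix $a\in(0,1)$ and a smooth function $\varphi\colon\R\to[0,1]$ which equals $1$ on $(-\infty,a^2]$ and $0$ on $[1,\infty)$. We set $\dist(x,\varnothing):=\infty$ and $\varphi(\infty):=0$. Our kernel is
\[
k(y):=(-\pi)^{-n}\int_{\R^n}\varphi^{(n)}\bigl(|y|^2+|w|^2\bigr)\,\D w,\qquad y\in\R^d,
\]
where $\varphi^{(n)}$ is the $n$th derivative of $\varphi$. It is smooth and vanishes for $|y|\ge1$; it need not be positive. We first check \eqref{idea} for planes.

\begin{lemma}\label{kernel}
For every $n$-dimensional linear subspace $T$ and every $u\in\R^d$,
\begin{equation}\label{plane}
\int k(y-u)\,\mu_T(\D y)=\varphi\bigl(\dist(u,T)^2\bigr).
\end{equation}
Moreover, $a^{d-n}b_{d-n}\le\int_{\R^d}k(y)\,\D y\le b_{d-n}$.
\end{lemma}

\begin{proof}
Let $t:=\dist(u,T)$. By Pythagoras' theorem, the left-hand side of \eqref{plane} equals
\[
(-\pi)^{-n}\int_{\R^{2n}}\varphi^{(n)}\bigl(t^2+|v|^2\bigr)\,\D v .
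\]
In polar coordinates, $\int_{\R^2}\varphi^{(j)}(c+|v|^2)\,\D v=-\pi\varphi^{(j-1)}(c)$ for $j\ge1$ and $c\ge0$. Applying this to each of the $n$ factors of $\R^{2n}=(\R^2)^n$ gives \eqref{plane}. Integrating \eqref{plane} over $u\in T^\perp$, we get $\int_{\R^d}k(y)\,\D y=\int_{\R^{d-n}}\varphi(|u|^2)\,\D u$, and the two bounds follow.
\end{proof}

For a random set $\Theta$ satisfying (H), the error in \eqref{idea} is the random variable
\[
\Delta(x,r):=\biggl|r^n\varphi\biggl(\frac{\dist(x,\Theta)^2}{r^2}\biggr)-\int k\biggl(\frac{y-x}{r}\biggr)\mu_\Theta(\D y)\biggr| .
\]
It is small near a typical point of $\Theta$.

\begin{lemma}\label{blowup}
Fix a realization of $\Theta$ and a Radon measure $\eta$ as in \textup{(H)}. For $\h^n$-a.e. $z\in\Theta$,
\[
\lim_{r\da0}\ \sup_{x\in B_{2r}(z)}r^{-n}\Delta(x,r)=0 .
\]
\end{lemma}

\begin{proof}
Let $z$ satisfy the conclusions of Theorem \ref{tangent} with $A=\Theta$, and of Theorem \ref{diff} with $\alpha=\eta$ and $\beta=\mu_\Theta$. Put $A_r:=(\Theta-z)/r$, so that $\mu_{A_r}\to\mu_T$. In particular $\mu_\Theta(B_r(z))=\mathrm{O}(r^n)$, and so Theorem \ref{diff} gives $\eta^{z,r}\to\theta(z)\mu_T$.

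Fix $u\in\R^d$ and put $t:=\dist(u,T)$. We claim that $\dist(u,A_r)\to t$. Let $\eps>0$. The open ball of centre $u$ and radius $t+\eps$ has positive $\mu_T$-measure, so it meets $A_r$ for small $r$. If $t>2\eps$, the ball $B_{t-\eps}(u)$ misses $T$, so its $\eta^{z,r}$-measure is less than $\gamma\eps^n$ for small $r$. By \eqref{lower}, it then contains no ball of radius $\eps$ centred on $A_r$, and therefore $\dist(u,A_r)\ge t-2\eps$. This proves the claim.

By the claim and \eqref{plane},
\[
r^{-n}\Delta(z+ru,r)=\biggl|\varphi\bigl(\dist(u,A_r)^2\bigr)-\int k(y-u)\,\mu_{A_r}(\D y)\biggr|\longrightarrow0 .
\]
The functions $t\mapsto\varphi(t^2)$ and $k$ are Lipschitz, and $\mu_{A_r}(B_3)$ is bounded as $r\da0$. Hence the displayed functions of $u\in B_2$ have a common Lipschitz constant, and the convergence is uniform on $B_2$.
\end{proof}

A covering argument now takes us from typical points of $\Theta$ to typical points of $\R^d$.

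\begin{proposition}\label{error}
Under \textup{(H)}, $\E[\Delta(x,r)]=\mathrm{o}(r^d)$ as $r\da0$, for $\h^d$-a.e. $x\in\R^d$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and $R\in\N$. It suffices to show that the set
\[
F:=\Bigl\{x\in B_R:\limsup_{r\da0}r^{-d}\E[\Delta(x,r)]>\eps\Bigr\}
\]
has outer measure $\h^d(F)=0$. For each $m\in\N$, it is covered by the balls $B_{2r}(x)$ with $x\in F$, $0<r<1/m$ and $\E[\Delta(x,r)]>\eps r^d$. Lemma \ref{vitali} selects among them disjoint balls $D_j=B_{2r_j}(x_j)\subset B_{R+2}$, which depend on $m$ but are not random, such that
\begin{equation}\label{cover}
\h^d(F)\le10^db_d\sum_jr_j^d\le\frac{10^db_d}{\eps}\,\E[S_m],\qquad S_m:=\sum_j\Delta(x_j,r_j).
\end{equation}

Fix a realization of $\Theta$ and a measure $\eta$ as in (H), and let $J:=\{j:\dist(x_j,\Theta)<r_j\}$. If $j\notin J$, then $\Delta(x_j,r_j)=0$. If $j\in J$, then $D_j$ contains a ball of radius $r_j$ centred on $\Theta$, so $\eta(D_j)\ge\gamma r_j^n$. Thus
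\[
S_m=\int f_m\,\D\eta,\qquad f_m:=\sum_{j\in J}\frac{\Delta(x_j,r_j)}{\eta(D_j)}\,\1_{D_j}.
\]
Since $\mu_\Theta\le\eta$, we have $\Delta(x_j,r_j)\le r_j^n+\|k\|_\infty\eta(D_j)$. As the balls are disjoint, it follows that
\[
f_m\le c\,\1_{B_{R+2}}\quad\text{and}\quad S_m\le c\,Y_{R+2},\qquad\text{where }c:=\gamma^{-1}+\|k\|_\infty .
\]
If $z\notin\Theta$, then $f_m(z)=0$ as soon as $3/m<\dist(z,\Theta)$. If $z\in\Theta$, then
\[
f_m(z)\le\gamma^{-1}\sup_{0<r<1/m}\ \sup_{x\in B_{2r}(z)}r^{-n}\Delta(x,r).
\]
By Lemma \ref{blowup}, this tends to $0$ for $\h^n$-a.e., hence for $\eta$-a.e., $z\in\Theta$. Dominated convergence with respect to $\eta$ gives $S_m\to0$ almost surely, and dominated convergence with respect to $\pr$ gives $\E[S_m]\to0$. By \eqref{cover}, $\h^d(F)=0$.
\end{proof}

We can now prove the main theorem. Its second assertion contains \cite{V14}, Theorem 7.

\begin{theorem}\label{main}
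Let $\Theta$ satisfy \textup{(H)}, and let $\lambda_\Theta$ be the density of the absolutely continuous part of $\E[\mu_\Theta]$ with respect to $\h^d$. Then
\[
\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}=\lambda_\Theta(x)\qquad\text{for $\h^d$-a.e. }x\in\R^d .
\]
In particular, every germ-grain model satisfying \textup{(A1)} and \textup{(A2$_0$)} has a mean density, which is given by this limit.
\end{theorem}

\begin{proof}
By (H), $\E[\mu_\Theta]$ is a Radon measure. Apply Proposition \ref{error}, and then Theorem \ref{diff} with $\alpha=\E[\mu_\Theta]$ and $\beta=\h^d$. For $\h^d$-a.e. $x$ we obtain
\[
\lim_{r\da0}\frac1{r^{d-n}}\E\biggl[\varphi\biggl(\frac{\dist(x,\Theta)^2}{r^2}\biggr)\biggr]
=\lim_{r\da0}\frac1{r^d}\int k\biggl(\frac{y-x}{r}\biggr)\E[\mu_\Theta](\D y)
=\lambda_\Theta(x)\int_{\R^d}k(y)\,\D y .
\]
The expectation on the left lies between $\pr(x\in\Theta_{\oplus ar})$ and $\pr(x\in\Theta_{\oplus r})$. With the bounds on $\int k$ in Lemma \ref{kernel}, this gives, for $\h^d$-a.e. $x$,
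\[
a^{d-n}\lambda_\Theta(x)\le\liminf_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}
\le\limsup_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}\le a^{n-d}\lambda_\Theta(x).
\]
Letting $a\uparrow1$ along a sequence proves the first assertion. The second follows by Lemma \ref{lemmaH}.
\end{proof}

\subsection{Corollaries and remarks}

The hypotheses of the first corollary are equivalent to those of \cite{AKV}, Theorem 4. It therefore answers the question of \cite{AKV}, Remark 8, in the generality in which it was asked.

\begin{corollary}\label{corAKV}
Let $\Theta$ be a countably $\h^n$-rectifiable random closed set such that $\E[\mu_\Theta]$ is a Radon measure. Suppose that for each compact $W\subset\R^d$ there is an integrable random variable $Y>0$ such that, almost surely, some probability measure $\eta_0\ll\h^n$ satisfies
\[
\eta_0(B_r(z))\ge r^n/Y\qquad\forall z\in\Theta\cap W_{\oplus1},\ \forall r\in(0,1).
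\]
Then \eqref{aim} holds, with $\lambda_\Theta$ as in Theorem \ref{main}.
\end{corollary}

\begin{proof}
The set $\Theta':=\Theta\cap W_{\oplus1}$ satisfies (H) with $\gamma=1$, $\eta=\mu_{\Theta'}+Y\eta_0$ and $Y_R=\mu_\Theta(W_{\oplus1})+Y$. On $W$, neither side of \eqref{aim} changes when $\Theta$ is replaced by $\Theta'$. Apply Theorem \ref{main} with $W=B_1,B_2,\dots$.
\end{proof}

The explicit formula of \cite{V14}, Proposition 5, was not needed above. For completeness we derive it, by essentially the argument given there.

\begin{corollary}\label{corformula}
Let $\Theta$ be a germ-grain model satisfying \textup{(A1)} and \textup{(A2$_0$)}, and suppose that \eqref{nu2} holds for some measurable $g\ge0$. Then, for $\h^d$-a.e. $x$, both sides of \eqref{aim} are equal to
\begin{equation}\label{formula}
\int_\K\int_{x-Z(s)}\lambda(y,s)\,\h^n(\D y)\,Q(\D s).
\end{equation}
\end{corollary}

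\begin{proof}
By \eqref{Eeta} with $Z$ in place of $\Xi$, the function \eqref{formula} is the density of $\E[\sum_i\mu_{y_i+Z(s_i)}]$. For fixed $x$, $s$ and $t$, Tonelli's theorem gives
\[
\int_{\R^d}\h^n\bigl((x+Z(s))\cap(y+Z(t))\bigr)\,\D y=\int_{x+Z(s)}\h^d\bigl(u-Z(t)\bigr)\,\h^n(\D u)=0 .
\]
By \eqref{nu2}, the integrand on the left vanishes $\nu_{[2]}$-almost everywhere. So, almost surely, distinct grains meet in $\h^n$-negligible sets, and $\mu_\Theta=\sum_i\mu_{y_i+Z(s_i)}$.
\end{proof}

\begin{example}
Theorem \ref{main} also applies when the overlaps are not negligible. Let $d=2$ and $n=1$, let $X$ be uniformly distributed in the unit square, and let $e$ be a unit vector. Take the two germs $X$ and $X+e$, each with the segment $[0,2e]$ as its grain. Then (A1) and (A2$_0$) hold, and hence so does \eqref{aim}. Here $\Theta=X+[0,3e]$, so $\lambda_\Theta$ has integral $3$, whereas \eqref{formula} has integral $4$.
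\end{example}

\begin{remark}
Like Theorem \ref{main}, Theorem 7 of \cite{V14} is an almost everywhere statement, since $\lambda_\Theta$ is defined only up to a null set. The proof in \cite{V14} also shows that, under the full assumptions (A1)--(A3), the limit in \eqref{aim} equals \eqref{formula} at every $x$. Our argument uses no continuity of $\lambda$ and does not locate the exceptional set.
\end{remark}

\begin{remark}
As in \cite{V14}, Example 1, we have regarded $\Xi$ as a random set. It is enough to assume that $h(s):=\h^n(\Xi(s))$ is measurable. Indeed, consider the pairs $(s,C)$, with $C\subset\R^d$ compact, such that $\h^n(C)\le h(s)$ and
\[
\h^n\bigl(C\cap B_\rho(q)\bigr)\ge\gamma r^n\quad\text{for all }q\in\mathbb{Q}^d\text{ and }r,\rho\in\mathbb{Q}\cap(0,1)\text{ with }\dist(q,Z(s))+r\le\rho .
\]
These pairs form a measurable set, because $C\mapsto\h^n(C\cap B)$ is a Borel function for closed $B$, and they include $(s,\Xi(s)\cap Z(s)_{\oplus1})$ for every $s$. By \cite{Aumann}, a measurable subset of the product of a probability space and a Polish space, with non-empty sections, has a measurable selection defined almost everywhere. Such a selection $C(s)$ satisfies the lower bound in (A1), by approximation, and therefore contains $Z(s)$. Since marks in a $Q$-null set almost surely do not occur, $C(s)$ may replace $\Xi(s)$.
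\end{remark}

\begin{thebibliography}{10}

\bibitem{AKV}
Ambrosio, L., Capasso, V. and Villa, E. (2009). On the approximation of mean densities of random closed sets. \textit{Bernoulli} \textbf{15} 1222--1242.

\bibitem{AFP}
Ambrosio, L., Fusco, N. and Pallara, D. (2000). \textit{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford: Clarendon Press.

\bibitem{Aumann}
Aumann, R.J. (1969). Measurable utility and the measurable choice theorem. In \textit{La D\'ecision} \textbf{2} 15--26. Paris: CNRS.

\bibitem{CCV}
Camerlenghi, F., Capasso, V. and Villa, E. (2014). On the estimation of the mean density of random closed sets. \textit{J. Multivariate Anal.} \textbf{125} 65--88.

\bibitem{Matheron}
Matheron, G. (1975). \textit{Random Sets and Integral Geometry}. New York: Wiley.

\bibitem{Mattila}
Mattila, P. (1995). \textit{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge: Cambridge Univ. Press.

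\bibitem{Rubin}
Rubin, B. (2004). Reconstruction of functions from their integrals over $k$-planes. \textit{Israel J. Math.} \textbf{141} 93--117.

\bibitem{V10}
Villa, E. (2010). Mean densities and spherical contact distribution function of inhomogeneous Boolean models. \textit{Stoch. Anal. Appl.} \textbf{28} 480--504.

\bibitem{V14}
Villa, E. (2014). On the local approximation of mean densities of random closed sets. \textit{Bernoulli} \textbf{20} 1--27. arXiv:1402.0699.

\bibitem{Zahle}
Z\"ahle, M. (1982). Random processes of Hausdorff rectifiable closed sets. \textit{Math. Nachr.} \textbf{108} 49--72.

\end{thebibliography}

\end{document}
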